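# Analytic and Reidemeister torsion for Hilbert modules over manifolds of finite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a complete Riemannian manifold of finite volume with a normal covering of bounded geometry, and suppose that the elements of finite order in the covering group have bounded order. We prove that the $L^2$-analytic torsion of $M$ equals the $L^2$-Reidemeister torsion of every sufficiently large compact domain whose boundary has bounded geometry. The group need not be sofic and $M$ need not have finite topological type. In its relative form the theorem needs no determinant class condition, and it allows coefficients in Hilbert modules twisted by unimodular flat bundles.

## 0. Introduction

We extend the equality of $L^2$-analytic and $L^2$-Reidemeister torsion from closed manifolds to complete manifolds of finite volume.

For closed manifolds of determinant class the equality is due to Burghelea, Friedlander, Kappeler and McDonald [BFKM]. Using the relative torsion of [CMM], it was freed in [BFK] from the determinant class condition and extended to non-unitary representations (cf. also [BCFM], [Z]). In finite volume, Lück and Schick [LS] proved it for hyperbolic manifolds, and Waßermann [Wa] added coefficients in representations of the isometry group. Both use the explicit form of the cusps. Kammeyer [K] proved the vanishing of the combinatorial torsion for lattices in semisimple groups of positive even deficiency.

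We work in the setting of Cheeger and Gromov [CG1], where the ends may have infinite topology and arbitrary fundamental groups. The usual lower bounds for determinants are then unavailable: there are torsion-free non-sofic groups [F], and the determinant conjecture is false [O]. We use the collapse of the ends in their place.

To state the results we need some notation. Let $M$ be a connected, complete Riemannian $d$-manifold of finite volume, and let $X\to M$ be a normal covering with group $\Gamma$. We assume that $X$ has *bounded geometry*: its injectivity radius is positive, and its curvature is bounded together with each covariant derivative. A point of $M$ is *$\varepsilon$-thin* if some $\gamma\ne1$ moves one of its lifts by less than $\varepsilon$.

**Definition.** Let $b=(b_0,b_1,\dots)$ be positive numbers and $\eta>0$. A smooth function $f$ on $M$ is *$(b,\eta)$-regular* if
$$|\nabla^jf|\le b_j\quad(j\ge0),\qquad |f|+|df|\ge\eta .$$
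We then call $\{f\ge0\}$ a $(b,\eta)$-regular domain. A *good exhaustion* is an exhaustion of $M$ by compact domains which are regular with the same constants.

Good exhaustions always exist (Lemma 3.3). They are a variant of the good choppings of [CG2].

The analytic torsion $T_{an}(M)$ is defined from the $\Gamma$-traces of the heat operators of $X$ (section 2). Let $K$ be a smooth triangulation of a compact domain $M_0$. Integration over simplices gives maps $I^q_{\mathcal H}$ from the $L^2$-harmonic $q$-forms on $X$ to the reduced $\ell^2$-cohomology of the preimage of $K$. When these are weak isomorphisms and the determinants below are positive, we put
$$\log T_{Re}(M_0)=\log T_{comb}(K)-\sum_q(-1)^q\log\det I^q_{\mathcal H}.$$
For $M_0=M$ closed this is the definition of [BFKM].

**Theorem 1.** *Suppose that the elements of finite order in $\Gamma$ have bounded order, and let $(M_k)$ be a good exhaustion of $M$. For all large $k$ the maps $I^q_{\mathcal H}$ are weak isomorphisms of determinant class, and $M$ is of determinant class if and only if $M_k$ is. In that case*
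$$T_{an}(M)=T_{Re}(M_k).$$

Some remarks are in order.

1) The equality is exact for each large $k$, although the topology of $M_k$ may grow without bound.

2) If $M$ is aspherical and $X$ is its universal covering, the hypothesis on $\Gamma$ is automatic. In particular the theorem covers every finite-volume manifold of nonpositive curvature whose curvature is bounded with all its derivatives.

3) The hypothesis on elements of finite order cannot be omitted (section 5.3).

Theorem 1 is a special case of a statement with coefficients. Let $\mathcal A$ be a finite von Neumann algebra. Let $\mathcal W$ be a complex $\mathcal A$-Hilbert module of finite type and dimension $l$, with a commuting unitary action of $\Gamma$. Let $F$ be the flat bundle of a finite-dimensional representation $\rho$ of $\Gamma$, with a Hermitian metric $g^F$. Denote by $\mathcal E\to M$ the flat bundle associated with $\mathcal W\otimes\rho$.

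**Definition.** The pair $(M,\mathcal E)$ is *admissible* if the following hold for some $\varepsilon_0>0$ and some integer $m_0\ge1$.

- (H0) $X$ has bounded geometry, $g^F$ induces a parallel metric on $\det F$, and $(g^F)^{-1}\nabla g^F$ is bounded together with each covariant derivative.
- (H1) Every $\gamma\ne1$ which moves some point of $X$ by less than $\varepsilon_0$ has infinite order.
- (H2) For each $x\in X$, the character $\operatorname{tr}_{\mathcal W}$ vanishes on the nontrivial elements of the group generated by $\{\gamma: d(x,\gamma x)<\varepsilon_0\}$.
- (H3) For $\gamma$ as in (H1), $\rho(\gamma)^{m_0}$ is unipotent.

If $M$ is closed, (H1)–(H3) are vacuous for small $\varepsilon_0$. Condition (H2) always holds for $\ell^2(\Gamma)$. Without some such condition, the heat operators on a cusp need not be of trace class.

Let $\mathcal D$ be the $L^2$ de Rham complex of $(M,\mathcal E)$. For $\lambda>0$ write $\mathcal D=\mathcal D_\lambda\oplus\mathcal D_{>\lambda}$, according to the parts $[0,\lambda]$ and $(\lambda,\infty)$ of the spectrum of the Laplacian. Let $I_\lambda:\mathcal D_\lambda\to C(K;\mathcal E)$ be integration. If its mapping cone is weakly acyclic and of determinant class, the *relative torsion* is defined by
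$$\log\mathcal R(M,M_0)=\log T(\mathcal D_{>\lambda})+\log T(\operatorname{Cone}I_\lambda).\tag{0.1}$$

**Theorem 2.** *Let $(M,\mathcal E)$ be admissible and let $b,\eta$ be given. There is $\varepsilon>0$, depending only on $d$, $b$, $\eta$ and the constants in (H0)–(H3), with the following property. If $M_0$ is a compact $(b,\eta)$-regular domain and all points outside its interior are $\varepsilon$-thin, then:*

1. *$\operatorname{Cone}I_\lambda$ is weakly acyclic and has positive Novikov–Shubin invariants;*
2. *$\mathcal R(M,M_0)=1$;*
3. *$(M,\mathcal E)$ is of determinant class if and only if $(M_0,\mathcal E)$ is, and then $T_{an}(M,\mathcal E)=T_{Re}(M_0,\mathcal E)$.*

For $M_0=M$ closed this is the theorem of [BFKM] in the form given in [BFK], which we use in the proof.

**Corollary 3.** *Let $(M,\mathcal E)$ be admissible.*

1. *If every point of $M$ is $\varepsilon$-thin, with $\varepsilon$ small in terms of the admissibility constants, then $(M,\mathcal E)$ is weakly acyclic, has positive Novikov–Shubin invariants, and $T_{an}=1$.*
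2. *Suppose that $M$ carries a proper function $\phi\ge0$ with bounded derivatives of each positive order and with $|d\phi|\ge c>0$ outside a compact set. Then Theorem 2 applies to $\overline M=\{\phi\le k\}$ for large $k$, and $M$ is diffeomorphic to the interior of $\overline M$. Such a function exists if $M$ has pinched negative curvature.*

Part (2) contains the equalities of [LS] and [Wa]. If $M$ is the interior of a compact manifold but the metric is unrelated to the collar, we do not compare $T_{Re}(M_0)$ with the torsion of that compactification.

The proof rests on two facts about the thin part. Theorem A is a uniform polynomial bound for its small spectrum. Theorem B says that its combinatorial torsion vanishes. Both come from the short central elements of the local fundamental groups, which also underlie the F-structures of [CG3]. We then approximate $M$ by closed manifolds. The plan of passing to the limit by means of a uniform large-time estimate is that of [LS].

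The paper is organized as follows. Section 1 contains the linear algebra. Section 2 treats heat traces and the relative torsion. Section 3 describes the thin part. Theorems A and B are proved in section 4, and the results above in section 5.

A constant is called *uniform* if it depends only on $d$, $b$, $\eta$, the rank of $F$ and the constants in (H0)–(H3). Bounds for traces may also depend on $l$. Traces, dimensions, ranks of operators and determinants are taken in the von Neumann sense.

## 1. Linear algebra in the von Neumann sense

### 1.1 Complexes and mapping cones

For a complex $C$ of Hilbert modules with closed differentials, let $N_C(\mu)$ be the dimension of the spectral subspace of its Laplacian for $[0,\mu^2]$. We call $C$ *polynomially acyclic* if $N_C(\mu)\le c\mu^\alpha$ for $0\le\mu\le1$ and some $c,\alpha>0$. An isomorphism of complexes changes $N_C$ by at most a dilation, controlled by its norm and the norm of its inverse [GS].

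For a finite-dimensional complex of determinant class, put $\log T(C)=\sum_q(-1)^q\log\det d_q$. The cone of $\varphi:C\to C'$ has components $C^q\oplus C'^{\,q-1}$ and differential
$$D(x,x')=(dx,\varphi x-dx').$$
If the cone is weakly acyclic and of determinant class, put $t(\varphi)=\log T(\operatorname{Cone}\varphi)$.

We use the following facts from [Lü, Theorem 3.35], whose proof applies to any finite von Neumann algebra. An extension of weakly acyclic complexes of determinant class is again such a complex, and $\log T$ is additive if the sequence splits orthogonally in each degree. The number $t(\varphi)$ depends only on the homotopy class of $\varphi$, and $t(\psi\varphi)=t(\psi)+t(\varphi)$. If $C$ and $C'$ are of determinant class, then
$$t(\varphi)=\log T(C)-\log T(C')+\sum_q(-1)^q\log\det H^q(\varphi).\tag{1.1}$$
In particular (0.1) does not depend on $\lambda$.

**Lemma 1.1.** *If $t(\varphi)$ is defined, the maps $H^q(\varphi)$ are weak isomorphisms of determinant class, and $C$ is of determinant class if and only if $C'$ is.*

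*Proof.* The affiliated operators $u$ with $\operatorname{tr}\log(1+|u|)<\infty$ form an algebra $\mathcal L$ [HS]. A complex is of determinant class exactly when the partial inverses of its differentials lie in $\mathcal L$. It is then homotopy equivalent over $\mathcal L$ to its reduced cohomology.

Conversely, suppose a complex is homotopy equivalent over $\mathcal L$ to one with zero differential. The homotopy $h$ satisfies $dhd=d$, so the partial inverse of $d$ is a compression of $h$ and lies in $\mathcal L$.

Now $\operatorname{Cone}\varphi$ is contractible over $\mathcal L$. Hence $\varphi$ is a homotopy equivalence over $\mathcal L$, and both assertions follow. ◇

### 1.2 Complexes over nilpotent groups

The next statement is close to the vanishing theorem of Wegner [We].

**Proposition 1.2.** *Let $\Lambda\subset\Gamma$ be a subgroup such that $\operatorname{tr}_{\mathcal W}$ vanishes on $\Lambda\setminus\{1\}$. Let $\Lambda_0\subset\Lambda$ be finitely generated, nilpotent and of finite index. Let $\gamma$ be a central element of $\Lambda_0$ of infinite order with $\rho(\gamma)$ unipotent.*

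*Let $C$ be a finite based free $\mathbb Z\Lambda$-complex such that $\gamma$ acts trivially on $H_*(C)$. Then the cochain complex of $C$ with coefficients in $\mathcal W\otimes\rho$ is weakly acyclic, is of determinant class, and has $T=1$.*

*Proof.* Spectral distributions are determined by traces, so we may replace $\mathcal W$ by $\ell^2(\Lambda)$. Passing to a subgroup of finite index multiplies $\log T$ by the index. We may therefore assume that $\Lambda=\Lambda_0$ and that $Q=\Lambda/\langle\gamma\rangle$ is torsion-free.

Both $\Lambda$ and $Q$ are then poly-$\mathbb Z$. Their group rings are Noetherian, finitely generated modules over them have finite free resolutions, and their Whitehead groups vanish [FH].

The class of complexes for which the conclusion holds is closed under shifts and mapping cones. It is closed under homotopy equivalence because $Wh(\Lambda)=0$ and $|\det\rho|=1$. It contains the resolution $\gamma-1:\mathbb Z\Lambda\to\mathbb Z\Lambda$ of $\mathbb ZQ$. Indeed, $\rho(\gamma)$ is triangular with diagonal entries $1$, and $\gamma-1$ is injective on $\ell^2(\Lambda)$ with determinant $1$.

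In the derived category, $C$ is an iterated cone of shifts of its homology modules. These are finitely generated $\mathbb ZQ$-modules, hence iterated cones of shifts of $\mathbb ZQ$. So $C$ belongs to the class. ◇

## 2. Heat traces and the relative torsion

### 2.1 Local estimates

We use finite propagation speed as in [CGT]. If $\varphi$ is even and $\widehat\varphi$ is supported in $[-R,R]$, then $\varphi(\sqrt\Delta)$ has *propagation* at most $R$, that is, it enlarges supports by at most $R$. Let $\theta_q(t,x)$ be the trace of the heat kernel of $\Delta_q$ at $(x,x)$.

**Lemma 2.1.** *Let $(M,\mathcal E)$ be admissible.*

1. *As $t\to0$, $\theta_q(t,x)$ has an expansion in the powers $t^{(j-d)/2}$, $j\ge0$, with uniformly bounded coefficients and remainder estimates.*
2. *Suppose that balls of radius $R\ge1$ about $x$ and $x'$, in two admissible pairs with the same constants, are isomorphic together with their bundles. Then $|\theta_q(t,x)-\theta_q'(t,x')|\le C_\tau t/R$ for $0<t\le\tau$.*

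*Proof.* Let $\nu_x$ be the local spectral measure of $\sqrt{\Delta_q}$. Let $\tilde\nu_x$ be the corresponding measure on $X$, with coefficients in $F$.

The kernel of $\varphi(\sqrt\Delta)$ on $M$ is the sum of the $\Gamma$-translates of the kernel on $X$. By (H2), therefore,
$$\nu_x(\varphi)=l\,\tilde\nu_x(\varphi)\quad\text{if }\operatorname{supp}\widehat\varphi\subset(-\varepsilon_0,\varepsilon_0).$$
Apply this to dilates of one such $\varphi\ge0$ with $\varphi\ge1$ on $[-1,1]$. Bounded geometry of $X$ gives $\nu_x([0,u])\le C(1+u)^d$.

For $R\ge\varepsilon_0$, cut off the Fourier transform of $e^{-tu^2}$ to $(-R,R)$. For $t\le\tau$ and any $j$, the error is at most $C_{j,\tau}(t/R)^j(1+|u|)^{-d-1}$. With $R=\varepsilon_0$, this reduces (1) to the uniform heat expansion on $X$. For general $R$ it gives (2); we may assume $\varepsilon_0\le1$. ◇

Since $M$ has finite volume, the heat operators are of trace class. For a nonnegative operator $A$ with such an expansion, put
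$$-\log\det A=\frac d{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^1t^{s-1}\operatorname{tr}'e^{-tA}\,dt+\int_1^\infty\operatorname{tr}'e^{-tA}\,\frac{dt}t,$$
where the prime means that the kernel is omitted. Determinant class means that the last integral converges. The torsion of a complex with Laplacians $A_q$ is given by
$$\log T=\tfrac12\sum_q(-1)^{q+1}q\log\det A_q,$$
in agreement with section 1.1. We put $T_{an}=T(\mathcal D)$.

By Lemma 2.1 the function
$$z_q(x)=\frac d{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^1t^{s-1}\theta_q(t,x)\,dt$$
is uniformly bounded. It is determined up to $C/R$ by the ball of radius $R$ about $x$.

### 2.2 The cone of integration

Let $\chi$ be either a real even Schwartz function with $\chi(0)=1$, or $(1+u^2)^{-s/2}$ with $s$ large. Let $I$ denote integration over the simplices of $K$. By elliptic regularity, the cochain map
$$J=I\circ\chi(\sqrt\Delta):\mathcal D\to C(K;\mathcal E)$$
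is bounded, and so is $Jd^*$.

The Laplacians of $\operatorname{Cone}J$ are $A_q=A_q^0+V_q$, where $A_q^0=\Delta_q\oplus0$. The entries of $V_q$ are formed from $J$, $Jd^*$, the simplicial differential and their adjoints. Thus $V_q$ is bounded and has finite rank. Duhamel's formula gives
$$|\operatorname{tr}(e^{-tA_q}-e^{-tA^0_q})|\le t\|V_q\|_1.\tag{2.1}$$
If the cone is polynomially acyclic, then $\operatorname{tr}e^{-tA_q}\le Ct^{-\alpha/2}$ for $t\ge1$. With $c_0$ denoting Euler's constant, we then have
$$-\log\det A_q=\int_Mz_q+c_0\dim C^{q-1}(K;\mathcal E)+\int_0^1\operatorname{tr}(e^{-tA_q}-e^{-tA_q^0})\frac{dt}t+\int_1^\infty\operatorname{tr}e^{-tA_q}\frac{dt}t.\tag{2.2}$$

**Lemma 2.2.** *If $\operatorname{Cone}J$ is polynomially acyclic, so is $\operatorname{Cone}I_\lambda$, and $\mathcal R(M,M_0)=T(\operatorname{Cone}J)$.*

*Proof.* Let $P_\lambda$ be the projection onto $\mathcal D_\lambda$. We have $1-P_\lambda=dG_\lambda+G_\lambda d$, where $G_\lambda=d^*\Delta^{-1}(1-P_\lambda)$. So $(\omega,c)\mapsto(\omega,c-JG_\lambda\omega)$ is an isomorphism from $\operatorname{Cone}J$ to $\operatorname{Cone}(JP_\lambda)$. The latter cones are therefore polynomially acyclic, with constants independent of $\lambda\ge1$.

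There is an orthogonal decomposition
$$\operatorname{Cone}(JP_\lambda)=\operatorname{Cone}(J|\mathcal D_\lambda)\oplus\mathcal D_{>\lambda},$$
and $J|\mathcal D_\lambda$ is homotopic to $I_\lambda$. This proves the first assertion, and shows that $T(\operatorname{Cone}(JP_\lambda))=\mathcal R(M,M_0)$ for every $\lambda$.

As $\lambda\to\infty$, the operators $JP_\lambda$ and $JP_\lambda d^*$ converge in norm to $J$ and $Jd^*$. The corresponding $V_q$ have bounded rank, so they converge in trace norm. Duhamel's formula and dominated convergence in (2.2) complete the proof. ◇

**Theorem 2.3** ([BFK, Theorem 0.1]). *If $M$ is closed and $g^F$ induces a parallel metric on $\det F$, then $\mathcal R(M,M)$ is defined and equals $1$.*

In [BFK] the relative torsion is defined as $T(\operatorname{Cone}J)$ for $\chi=(1+u^2)^{-s/2}$. That cone has a spectral gap, so Lemma 2.2 identifies their definition with ours. Their formula for $\log\mathcal R$ involves an auxiliary metric which is parallel near the critical points of a Morse function. If we choose it to induce the given metric on $\det F$, every term of the formula vanishes. Smooth triangulations are among the generalized triangulations used there; see the introduction of [BFKM], and also [BCFM].

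## 3. The thin part

### 3.1 Short central elements

We use the commutator estimate from the theory of almost flat manifolds [BK], in its form on the frame bundle (cf. [GMR]).

Give the orthonormal frame bundle of $X$ the metric for which its canonical parallelization is orthonormal. For a frame $p$ put $|g|_p=d(p,gp)$. The elements of $\Gamma$ commute with the time-one flows $\Phi^v$ of the constant vector fields $v$, and these fields have bounded derivatives. Gronwall's inequality gives
$$|g|_{p'}\le e^{Cd(p,p')}|g|_p.\tag{3.1}$$
If $|g|_p$ and $|h|_p$ are small, write $gp=\Phi^vp$ and $hp=\Phi^wp$. Then $ghp=\Phi^w\Phi^vp$ and $hgp=\Phi^v\Phi^wp$. Hence $|[g,h]|_p\le C|g|_p|h|_p$.

Fix a uniform $\varepsilon_1>0$ such that this estimate holds for elements of norm at most $\varepsilon_1$, and such that $C\varepsilon_1\le1/2$. Fix $m$ such that the frames over any closed unit ball are covered by $m$ sets of diameter at most $\varepsilon_1$. Finally, fix a uniform $r>0$ with $12mr\le1$, $12r\le\varepsilon_0$, and $10r$ below the injectivity radius of $X$.

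For $x\in M$ choose a lift $\tilde x$ and a frame $p$ at $\tilde x$, and write $|g|=|g|_p$. Put
$$\Lambda=\langle g:d(\tilde x,g\tilde x)<12r\rangle,\qquad U=B(x,6r),\qquad\tilde U=\Lambda\cdot B(\tilde x,6r).$$
The preimage of $U$ in $X$ is $\Gamma\times_\Lambda\tilde U$. By (H2), $\operatorname{tr}_{\mathcal W}$ vanishes on $\Lambda\setminus\{1\}$.

**Lemma 3.1.** *For every small $\delta>0$ there is $\varepsilon>0$, depending only on $\delta$ and the admissibility constants, such that the following hold when $x$ is $\varepsilon$-thin.*

1. *$\Lambda$ has a finitely generated nilpotent subgroup $\Lambda_0$ of index at most $m$. The centre of $\Lambda_0$ contains an element $\gamma$ of infinite order with $|\gamma|\le\delta$ and $\rho(\gamma)$ unipotent.*
2. *Let $\Sigma=\{n\in\mathbb Z:|\gamma^n|\le\delta\}$. For $n\in\Sigma$, the geodesic homotopy from the inclusion $\tilde U\to X$ to $\gamma^n$ is $\Lambda_0$-equivariant and moves points by at most $C\delta$. It consists of embeddings whose differentials, and their inverses, have norm at most $2$.*
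3. *The set $\Sigma$ is finite. For each $y\in\tilde U$, at most $C_\delta|\Sigma|$ integers $n$ satisfy $d(y,\gamma^ny)\le1$.*

*Proof.* (1) Let $\Lambda_0$ be generated by the finitely many $g\in\Lambda$ with $|g|\le\varepsilon_1$. The norms of their iterated commutators decrease geometrically. Since the action is free and proper, $\Lambda_0$ is nilpotent.

Suppose the index exceeded $m$. Then the words of length at most $m$ in the generators of $\Lambda$ would represent more than $m$ cosets $g\Lambda_0$. These words move $\tilde x$ by at most $1$. Two of them, in different cosets, would therefore satisfy $d(gp,g'p)\le\varepsilon_1$. This is impossible.

Put $\delta'=\min(\delta/m_0,\varepsilon_1,r)$. An element $g\ne1$ moving $\tilde x$ by less than $\varepsilon$ has infinite order, by (H1). If $\varepsilon$ is small, the pigeonhole principle applied to the frames $g^jp$ gives a nontrivial power of $g$ of norm at most $\delta'$.

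Let $\gamma_0$ be a nontrivial element of $\Gamma$ of least norm. It lies in $\Lambda_0$. Its commutator with any generator of $\Lambda_0$ has smaller norm, hence is trivial. By (H1) and (H3), $\gamma=\gamma_0^{m_0}$ has the required properties.

(2) The cosets $\Lambda_0g$ have representatives of word length less than $m$. So every point of $\tilde U$ is $\Lambda_0$-equivalent to a point within distance $1$ of $\tilde x$. Since $\gamma^n$ is central, (3.1) shows that it is $C\delta$-close to the identity, in the $C^1$ sense, on the $r$-neighbourhood of $\tilde U$. This gives (2).

(3) Finiteness follows from properness. For the second assertion we may assume $d(y,\tilde x)\le1$. The frames $\gamma^np$ in question then lie over the closed ball of radius $3$ about $\tilde x$. The frames over that ball are covered by $C_\delta$ sets of diameter at most $\delta$. Two exponents whose frames lie in the same set differ by an element of $\Sigma$. ◇

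### 3.2 Regular functions

An invariant Lipschitz function on $X$ can be smoothed by averaging against a normalized kernel which depends only on the distance. This provides cutoff functions for metric balls in $M$, with uniform bounds on all derivatives. For $x_\alpha\in M$ let $\psi_\alpha$ be such a function with values in $[0,1]$, equal to $1$ on $B(x_\alpha,2r)$ and compactly supported in $B(x_\alpha,3r)$.

Given a closed set $\Theta\subset M$, choose a maximal $r$-separated subset $\{x_\alpha\}$. The balls $B(x_\alpha,r)$ cover $\Theta$. By the Bishop–Gromov inequality, the points can be given colours $1,\dots,L$, with $L$ uniform, so that balls $B(x_\alpha,6r)$ of the same colour are disjoint.

We perturb functions one colour at a time, as in Donaldson's argument for uniform transversality [D].

**Lemma 3.2.** *Let $|\nabla^ju|\le b_j$ for all $j$, fix a colour, and let $\kappa>0$. There are numbers $c_\alpha\in[0,\kappa]$ such that $u'=u+\sum c_\alpha\psi_\alpha$, summed over that colour, satisfies $|u'|+|du'|\ge\eta'$ on the balls $B(x_\alpha,2r)$ of that colour. Here $\eta'>0$ depends only on $\kappa$, $b$ and the bounds for the geometry.*

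*Proof.* Lift $u$ to $\overline B(\tilde x_\alpha,2r)$ and use normal coordinates. The resulting functions lie in a fixed compact subset of $C^\infty$ of a closed Euclidean ball. By Sard's theorem, each member of this subset has a regular value in $[-\kappa,0]$. The resulting positive lower bound persists on a $C^1$-neighbourhood. Compactness gives $\eta'$. ◇

**Lemma 3.3.** *Fix $x_0\in M$. There are functions $u_k$, regular with constants depending only on the admissibility constants, which equal $1$ on $B(x_0,k)$ and $-1$ outside $B(x_0,k+5)$.*

*Proof.* Start from a function with uniformly bounded derivatives which equals $1$ on $B(x_0,k+1)$ and $-1$ outside $B(x_0,k+4)$. Take for $\Theta$ the closed region between these balls, and apply Lemma 3.2 to the $L$ colours in turn. Choose the successive $\kappa$ so small that the total change is less than $1/2$, and so that later steps destroy at most half of each earlier lower bound. ◇

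**Lemma 3.4.** *Let $f$ be $(b,\eta)$-regular and take $\Theta=\{f\le0\}$. There are functions $f=f_0\le f_1\le\dots\le f_L$, regular with uniform constants $(b',\eta')$, such that $f_L>0$. The difference $f_i-f_{i-1}$ is a sum of functions compactly supported in the balls $B(x_\alpha,3r)$ of colour $i$.*

*Proof.* For each $x_\alpha$ of colour $i$, add to $f_{i-1}$ a nonnegative cutoff function which equals $b_0+1$ on $B(x_\alpha,r)$ and is supported in $B(x_\alpha,2r)$. Then apply Lemma 3.2. Take $\kappa$ so small that the regularity of $f_{i-1}$ survives outside the balls $B(x_\alpha,2r)$. ◇

## 4. The torsion of the thin part

In this section $f$ is $(b,\eta)$-regular, $M_0=\{f\ge0\}$ is compact, and $\Theta=\{f\le0\}$. The gradient flow shows that $M_0^+=\{f\ge-\eta/2\}$ is compact and is obtained from $M_0$ by adding a collar. We use the coloured points $x_\alpha\in\Theta$ of section 3.2.

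### 4.1 A uniform bound for the small spectrum

Let $a$ be the rank of $F$. Fix a uniform $\sigma>0$ and an integer $\nu$ by
$$(2L+1)\sigma<\min\big(r,\eta/4b_1\big),\qquad\nu=4(La+1).$$
Choose a real even Schwartz function $\chi$ with $\chi(0)=1$ and $\operatorname{supp}\widehat\chi\subset[-\sigma/\nu,\sigma/\nu]$. Put $S=\chi(\sqrt\Delta)$ and $J=IS$. Then
$$1-S^\nu=dG+Gd,\qquad G=d^*\Delta^{-1}(1-S^\nu).$$
The operator $G$ is bounded. By the Paley–Wiener theorem it has propagation at most $\sigma$.

**Theorem A.** *There is a uniform $\varepsilon>0$ such that, if all points of $\Theta$ are $\varepsilon$-thin, then*
$$N_{\operatorname{Cone}J}(\mu)\le C\mu^{1/(4La)}\qquad(0\le\mu\le1).$$
*Apart from uniform constants, $C$ depends only on an upper bound for $\operatorname{vol}M$, on $K$, and on the data over $M_0^+$.*

*Proof.* Choose $\delta$ so that the homotopies of Lemma 3.1(2) move points by less than $\sigma$. Let $\varepsilon$ be given by that lemma. Let $0<s\le1/4$ be a parameter.

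**Step 1: one ball.** Fix $x=x_\alpha$. Let $\pi:\hat U=\tilde U/\Lambda_0\to U$ be the covering, of degree $m_\alpha\le m$. Forms on $\hat U$ are $\Lambda_0$-equivariant forms on $\tilde U$.

Since $\gamma$ is central in $\Lambda_0$, its action on $\mathcal W$ defines a parallel unitary automorphism $T$ of $\pi^*\mathcal E$. Likewise $\rho(\gamma)$ defines a parallel unipotent automorphism. Pull-back by $\gamma$ acts on equivariant forms as $T\rho(\gamma)$.

For $n\in\Sigma$, the homotopy formula and Lemma 3.1(2) give
$$T^n\rho(\gamma)^n-1=dk_n+k_nd\quad\text{over }B(x,5r).$$
The operators $k_n$ are uniformly bounded in $L^2$, commute with $T$ and $\rho(\gamma)$, and have propagation at most $\sigma$. The pointwise norm of $\rho(\gamma)^n$ is uniformly bounded by (H0), because it is the holonomy of a short loop.

Consider the set
$$\mathcal B=\{\zeta\in S^1:|\zeta^n-1|\le s\ \text{ for all }n\in\Sigma\}.$$
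Partition its complement into Borel sets $\mathcal B_n$, $n\in\Sigma$, on which $|\zeta^n-1|>s$. Since $\rho(\gamma)^n-1$ is nilpotent, $T^n\rho(\gamma)^n-1$ is invertible on the range of $1_{\mathcal B_n}(T)$, with inverse of norm at most $Cs^{-a}$. Put
$$h_\alpha=m_\alpha^{-1}\pi_*\sum_{n\in\Sigma}k_n\,(T^n\rho(\gamma)^n-1)^{-1}1_{\mathcal B_n}(T)\,\pi^*,\qquad\Pi_\alpha=m_\alpha^{-1}\pi_*1_{\mathcal B}(T)\pi^*.$$
The summands act on mutually orthogonal spectral subspaces of $T$, so $\|h_\alpha\|\le Cs^{-a}$. The operator $h_\alpha$ has propagation at most $\sigma$, and $\Pi_\alpha$ is a bundle endomorphism. On $B(x,4r)$ we have
$$dh_\alpha+h_\alpha d=1-\Pi_\alpha.\tag{4.1}$$

We claim that $\psi_\alpha\Pi_\alpha S^\nu$ is the sum of two operators over $U$, satisfying respectively
$$\operatorname{rank}\le Cs^{1/2}\operatorname{vol}U\qquad\text{and}\qquad\text{norm}\le Cs^{\nu/4}.\tag{4.2}$$

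Let $j=\lfloor1/2s\rfloor$, and let $\Sigma_j=\Sigma+\dots+\Sigma$ with $j$ summands. The set $\Sigma\subset\mathbb Z$ contains $0$ and $\pm1$, so
$$|\Sigma_j|\ge j(|\Sigma|-1)+1\ge|\Sigma|/8s.$$
For $\zeta\in\mathcal B$ and $n\in\Sigma_j$ we have $|\zeta^n-1|\le1/2$. Hence the trigonometric polynomial
$$\varphi(\zeta)=4\Big||\Sigma_j|^{-1}\sum_{n\in\Sigma_j}\zeta^n\Big|^2$$
dominates $1_{\mathcal B}$. Its Fourier coefficients lie between $0$ and $4/|\Sigma_j|\le32s/|\Sigma|$.

Let $Q_0$ be the lift to $\hat U$ of $1_BS1_B$, where $B=B(x,5r)$. It is selfadjoint and commutes with $T$. The kernel of $Q_0^2$ on $\tilde U$ is uniformly bounded and vanishes at distances greater than $1$. By (H2), only the values of this kernel at $(y,\gamma^{\pm n}y)$ contribute to $\operatorname{tr}(T^nQ_0^2)$. Lemma 3.1(3) therefore gives
$$\sum_n|\operatorname{tr}(T^nQ_0^2)|\le C|\Sigma|\operatorname{vol}U.$$
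For $Q=1_{\mathcal B}(T)Q_0$ we obtain
$$\operatorname{tr}Q^2\le\operatorname{tr}(\varphi(T)Q_0^2)\le Cs\operatorname{vol}U.$$
So the spectral subspace where $|Q|>s^{1/4}$ has dimension at most $Cs^{1/2}\operatorname{vol}U$. On its complement, $\|Q^\nu\|\le s^{\nu/4}$. Finite propagation gives
$$\psi_\alpha\Pi_\alpha S^\nu=m_\alpha^{-1}\psi_\alpha\pi_*Q^\nu\pi^*,$$
and (4.2) follows.

**Step 2: all the balls.** In this step, sums over $\alpha$ run over the points of colour $i$. Put
$$H_i=\sum\psi_\alpha h_\alpha,\qquad R_i=(1-dH_i-H_id)S^\nu.$$
The operator $R_i$ commutes with $d$. By (4.1) we have $R_i=R_i'+E_i$, where
$$R_i'=\Big(1-\sum\psi_\alpha-\sum d\psi_\alpha\wedge h_\alpha\Big)S^\nu,\qquad E_i=\sum\psi_\alpha\Pi_\alpha S^\nu.$$
Both $R_i$ and $R_i'$ have norm at most $Cs^{-a}$ and propagation at most $2\sigma$. Every form in the range of $R_i'$ vanishes on the balls $B(x_\alpha,2r)$ of colour $i$.

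Let $\omega$ be a closed $L^2$ form supported in $\{f\le-\eta/4\}$. By the choice of $\sigma$, the form $R_L'\cdots R_1'\omega$ is supported in $\Theta$. Since $2L\sigma<r$, it also vanishes on every ball $B(x_\alpha,r)$, of every colour. Hence it is zero. It follows that
$$\omega=dy+E\omega,\tag{4.3}$$
where
$$y=\sum_i(G+H_iS^\nu)R_{i-1}\cdots R_1\omega,\qquad E=\sum_iR_L\cdots R_{i+1}E_iR_{i-1}'\cdots R_1'.$$
We have $\|y\|\le Cs^{-La}\|\omega\|$. The form $y$ is supported within $2L\sigma$ of $\operatorname{supp}\omega$, so $Jy=0$.

The balls of one colour are disjoint. So (4.2) and the choice of $\nu$ give a decomposition
$$E=E'+E'',\qquad\operatorname{rank}E'\le Cs^{1/2}\operatorname{vol}M,\qquad\|E''\|\le Cs^{\nu/4-La}=Cs.\tag{4.4}$$

**Step 3: the cone.** Let $\mathcal D(M_0^+)$ be the complex of $L^2$ forms on $M_0^+$ with $L^2$ differential, without boundary conditions. The map $J$ factors through it.

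The $L^2$ Poincaré lemma [IL] holds with values in a Hilbert space. By the sheaf-theoretic proof of de Rham's theorem, $\mathcal D(M_0^+)$ computes the unreduced cohomology of $M_0^+$ with coefficients in $\mathcal E$. As $S$ is homotopic to the identity with small propagation, $J:\mathcal D(M_0^+)\to C(K;\mathcal E)$ induces an isomorphism on this cohomology. Its cone is therefore exact. By the open mapping theorem, the primitive of least norm of a cocycle of this cone depends boundedly and $\mathcal A$-linearly on the cocycle.

Let $\xi$ be a cocycle of $\operatorname{Cone}J$ on $M$, and let $(y_1,c_1)$ be this primitive of its restriction. Take a cutoff function $\psi$ equal to $1$ on $\{f\ge-\eta/4\}$ and supported in the interior of $M_0^+$. Then
$$\xi=D(\psi y_1,c_1)+(\omega,0),$$
where $\omega$ is closed, is supported in $\{f\le-\eta/4\}$, and depends boundedly and $\mathcal A$-linearly on $\xi$. By (4.3),
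$$\xi=D\xi_1+(E'\omega,0)+(E''\omega,0),\qquad\|\xi_1\|\le Cs^{-La}\|\xi\|.$$

Suppose that $\xi$ lies in the spectral subspace for $[0,\mu^2]$, and that $E'\omega=0$. Taking the inner product with $\xi$ gives
$$\|\xi\|^2\le C(\mu s^{-La}+s)\|\xi\|^2.$$
Put $s=\mu^{1/(2La)}$. For small $\mu$ we conclude that $\xi=0$. So $\xi\mapsto E'\omega$ is injective on the cocycles in this spectral subspace. By (4.4), they have dimension at most $C\mu^{1/(4La)}$.

The differential maps the orthogonal complement of these cocycles in the spectral subspace injectively into them. This proves the estimate for small $\mu$. For the remaining $\mu\le1$ it follows from Lemma 2.1 and (2.1). ◇

### 4.2 Vanishing of the combinatorial torsion

**Theorem B.** *There is a uniform $\varepsilon>0$ with the following property. If $M$ is closed and all points of $\Theta$ are $\varepsilon$-thin, then the simplicial cochain complex $C(M,M_0;\mathcal E)$ is weakly acyclic, is of determinant class, and has $T=1$.*

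*Proof.* Since $|\det\rho|=1$, the assertion depends only on the simple homotopy type of the pair.

Take the functions of Lemma 3.4, and put $A_i(t)=\{f_i\ge-t\}$ for $0\le t\le t_0=\eta'/2$. As $t$ varies, these domains differ by collars. Choose $\delta$ so that the homotopies of Lemma 3.1(2) move points by less than $\min(r,t_0/b_1')$, and take the corresponding $\varepsilon$.

Fix $i$. For $x_\alpha$ of colour $i$, let $H_\alpha(t)$ be the integral homology of the part of the pair $(A_i(t),A_{i-1}(t))$ lying over $B(x_\alpha,r')$, lifted to $\tilde U$. By excision it does not depend on $r'\in[3r,6r]$. Also by excision, the homology of the pair lifted to $X$ is the direct sum of the $\Gamma$-modules induced from the $H_\alpha(t)$. Hence the map $H_\alpha(0)\to H_\alpha(t_0)$ induced by inclusion is an isomorphism.

The geodesic homotopy from the identity to $\gamma$ carries the pair with $t=0$, $r'=3r$ into the pair with $t=t_0$, $r'=4r$. Therefore $\gamma$ acts trivially on $H_\alpha(0)$.

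Choose compact smooth domains $V_\alpha$ with $B(x_\alpha,3r)\subset V_\alpha\subset B(x_\alpha,4r)$, whose boundaries are transverse to $\{f_i=0\}$. Near these boundaries $f_i=f_{i-1}$. For small $\tau>0$ the domains $B_i=A_i(i\tau)$ are nested and have disjoint boundaries.

Outside the interiors of the $V_\alpha$, the region between $B_{i-1}$ and $B_i$ is a product. So $B_i$ collapses onto $B_{i-1}\cup\bigcup_\alpha(B_i\cap V_\alpha)$. The chain complex of the lifted pair $(B_i,B_{i-1})$ is thus simple homotopy equivalent to the direct sum of the complexes induced from the pairs
$$(B_i\cap V_\alpha,\;B_{i-1}\cap V_\alpha).$$
By transversality, for small $\tau$ the lift of this pair to $\tilde U$ has homology $H_\alpha(0)$. Proposition 1.2 applies to it.

Each pair $(B_i,B_{i-1})$ is therefore weakly acyclic and of determinant class, with $T=1$. Since $B_0=M_0$ and $B_L=M$, additivity proves the theorem. ◇

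**Corollary C.** *Under the hypotheses of Theorem B, $\mathcal R(M,M_0)=1$.*

*Proof.* Extend $K$ to a smooth triangulation of $M$. Integration over $K$ is integration over $M$ followed by restriction of cochains. For the restriction map, $t=\log T(C(M,M_0;\mathcal E))=0$. Now use Theorem 2.3 and the composition formula for $t$. ◇

## 5. The comparison theorem

### 5.1 Proof of Theorem 2

With $u_k$ as in Lemma 3.3, consider the closed manifolds
$$Y_k=\{(x,y)\in M\times\mathbb R:y^2=u_k(x)\}$$
with their induced metrics. Let $\operatorname{pr}:Y_k\to M$ be the projection. Pull back the covering, the bundle $\mathcal E$ and the function $f$ defining $M_0$. If $Y_k$ is disconnected, the results above are applied to its components.

On $Y_k$, the differential of $y^2-u_k$ has squared length $4u_k+|du_k|^2$, which is uniformly bounded below. By the implicit function theorem, the covering of $Y_k$ in $X\times\mathbb R$ is a graph with uniformly bounded derivatives in balls of uniform size. This has three consequences.

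- The pairs $(Y_k,\operatorname{pr}^*\mathcal E)$ are admissible with uniform constants. Conditions (H1)–(H3) are inherited because the projection does not increase distances.
- For small $\varepsilon$, points over $\varepsilon$-thin points are $2\varepsilon$-thin.
- For $Z\subset M$, the volume of $\operatorname{pr}^{-1}(Z)$ is at most $C$ times the volume of the $1$-neighbourhood of $Z$. To see this, integrate over $M$ the uniform bound for the volume lying above a unit ball of $X$.

Over $B(x_0,k)$, the manifold $Y_k$ consists of two isometric copies of that ball. For large $k$, the function $f\circ\operatorname{pr}$ is therefore regular with uniform constants, and defines the domain $M_0\sqcup M_0$.

Choose constants valid for $M$ and for all these $Y_k$. Use the same $\chi$ for all of them, and choose $\varepsilon$ so that Theorems A and B apply with $2\varepsilon$.

Theorem A and Lemma 2.2 prove (1). They also show that $\mathcal R(M,M_0)$ and $\mathcal R(Y_k,M_0\sqcup M_0)$ are computed by (2.2). By Corollary C, the second of these equals $1$. To prove (2), we show that each term of (2.2) for $Y_k$ tends to twice the corresponding term for $M$.

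Fix $R$. The volume of the part of $Y_k$ lying over $M\setminus B(x_0,k-R)$ tends to zero. At all other points, the $R$-balls of $Y_k$ are isomorphic to those of $M$. Letting first $k$ and then $R$ tend to infinity, Lemma 2.1 gives
$$\int_{Y_k}z_q\to2\int_Mz_q,\qquad\operatorname{tr}e^{-t\Delta_q(Y_k)}\to2\operatorname{tr}e^{-t\Delta_q(M)}\quad(t>0).$$

For large $k$, the perturbation $V_q$ for $Y_k$ consists of two copies of the one for $M$, and is supported within $\sigma$ of $M_0\sqcup M_0$. Consider the Dyson series
$$\operatorname{tr}(e^{-tA_q}-e^{-tA_q^0})=\sum_{j\ge1}(-1)^j\int_{t_0+\dots+t_j=t}\operatorname{tr}\big(e^{-t_0A_q^0}V_q\cdots V_qe^{-t_jA_q^0}\big).$$
Its $j$-th term is bounded by $t^j\|V_q\|^{j-1}\|V_q\|_1/j!$, independently of $k$.

In a fixed term, approximate the heat operators in norm by functions of $\sqrt\Delta$ with propagation at most $R$. The error tends to zero as $R\to\infty$, independently of $k$. The resulting trace involves only a bounded neighbourhood of $M_0\sqcup M_0$. For large $k$ it is exactly twice the corresponding trace on $M$.

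Thus the integrands in the last two terms of (2.2) converge for each $t$. For $t\le1$ they are dominated by (2.1). For $t\ge1$ they are dominated by Theorem A, whose constant does not depend on $k$. Hence
$$2\log\mathcal R(M,M_0)=\lim_{k\to\infty}\log\mathcal R(Y_k,M_0\sqcup M_0)=0.$$
This proves (2). Statement (3) follows from Lemma 1.1 and (1.1), since $T_{an}=T(\mathcal D_\lambda)\,T(\mathcal D_{>\lambda})$. ◇

### 5.2 Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* Take $\mathcal W=\ell^2(\Gamma)$ and $F$ trivial. Suppose that an element of bounded finite order moves a point by a sufficiently small amount. It then fixes the centre of mass of the orbit of that point, and so it is trivial. Hence (H1) holds, and the other conditions are immediate.

If $x$ is not $\varepsilon$-thin, then $\operatorname{vol}B(x,\varepsilon/2)\ge c(\varepsilon)>0$. As $\operatorname{vol}M<\infty$, such points form a bounded set. This set lies in the interior of $M_k$ for large $k$. Apply Theorem 2 and Lemma 1.1. ◇

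*Proof of Corollary 3.* For (1), take $f=-1$, so that $M_0$ is empty.

For (2), take $f=\beta(k-\phi)$, where $\beta$ is smooth, nondecreasing, equal to the identity on $[-1,1]$, and locally constant outside $[-3,3]$. For large $k$ these functions are regular with the same constants. The gradient flow of $\phi$ identifies $M$ with the interior of $\{\phi\le k\}$.

In pinched negative curvature there are finitely many ends, each with a neighbourhood which is a quotient of a horoball [BGS]. The Busemann functions have gradient of length $1$ and bounded Hessian. Smoothing them at a small fixed scale gives $\phi$. ◇

Suppose that $M$ is hyperbolic, that $\rho$ extends to the ambient semisimple group, and that $g^F$ is an invariant metric. Then (H0) holds. Sufficiently short elements are parabolic. By Bieberbach's theorem a fixed power of each of them is unipotent, so (H3) holds. This is the setting of [LS] and [Wa].

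### 5.3 Short elements of finite order

We show that the conclusions of Theorems 1 and 2 can fail without (H1). We use a covering of an infinite graph manifold of the kind introduced by Gromov [G].

Let $Z$ be a torus with two open discs removed. Glue copies $Z_j\times S^1$, $j\in\mathbb Z$, in a chain, interchanging the two circle factors at each gluing. Call the result $M$.

Put $p_j=2^{|j|+j_0}$, with $j_0$ large, and give the $j$-th fibre length $1/p_j$. To obtain the metric on $Z_j$, start from a fixed hyperbolic metric with two cusps. Bend the cusps into flat cylinders of circumferences $1/p_{j-1}$ and $1/p_{j+1}$, using the same profile each time. Then $M$ is complete and has finite volume, and its curvature is bounded with all derivatives.

Let $\Gamma$ be the quotient of $\pi_1(M)$ in which the $p_j$-th power of the $j$-th fibre is killed for every $j$. Let $O_j$ be the group of the orbifold obtained by capping $Z_j$ with cone points of orders $p_{j-1}$ and $p_{j+1}$. Then $\Gamma$ is the amalgam of the groups $O_j\times\mathbb Z/p_j$ along the groups $\mathbb Z/p_j\times\mathbb Z/p_{j+1}$, so all these groups embed in $\Gamma$.

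In the corresponding covering $X$, the fibres and the flat cylinders have circumference $1$. Hence $X$ has bounded geometry. The unions $M_k$ of the pieces with $|j|\le k$ form a good exhaustion.

By excision and the Künneth formula, the reduced $\ell^2$-cohomology of $(M_{k+1},M_k)$ has a summand induced from
$$H^*(Z,\partial_-Z;\ell^2(O_{k+1}))\otimes H^*(S^1;\ell^2(\mathbb Z/p_{k+1})),$$
where $\partial_-Z$ is one boundary circle. The first factor has Euler characteristic $-2$. The second has dimension $1/p_{k+1}$ in degree zero. So the pair is not weakly acyclic, and the maps $I^q_{\mathcal H}$ cannot all be weak isomorphisms for both $M_k$ and $M_{k+1}$.
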